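\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of Klartag's sphere packing bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klartag proved that $\R^n$ has a lattice sphere packing of density at least $cn^2 2^{-n}$, using a Brownian motion in the space of ellipsoids. We give a short proof that uses no stochastic process and no asymptotic estimate. It combines Siegel's mean value theorem, Voronoi's perfect cones, and the fact that the determinant is affine in rank-one directions. It gives the explicit density $n(n+1)(1-2/n)^n\,2^{-n}$ for every $n\ge3$.
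\end{abstract}

\section{Introduction}

Let $\delta_n$ be the supremum of the densities of lattice sphere packings in $\R^n$, and let $\kappa_n$ be the volume of the unit ball. Hermite's constant $\gamma_n$ is the supremum of $\min_{0\ne v\in L}|v|^2$ over lattices $L\subset\R^n$ of covolume one. Thus $\delta_n=2^{-n}\kappa_n\gamma_n^{n/2}$, and $\gamma_n$ is finite because $\delta_n\le1$.

\paragraph{Known results.}
The Minkowski--Hlawka theorem \cite{Hl} gives $\delta_n\ge2\zeta(n)2^{-n}$. Rogers \cite{Ro} proved $\delta_n\ge cn2^{-n}$, and Venkatesh \cite{Ve} gained a factor $\log\log n$ for infinitely many $n$. In 2025 Klartag \cite{Kl} proved that
\begin{equation}\label{klartag}
\delta_n\ge c\,n^2\,2^{-n}\qquad\text{for all }n\ge2,
\end{equation}
with a universal constant $c>0$. Aubrun \cite{Au} gave a streamlined account of the proof, and Rezvyakova \cite{Re} showed that the argument allows $c=1/(2e)-o(1)$. By adding cyclotomic symmetries, Abuya, Gargava and Zhao \cite{AGZ} gained a further factor $\log\log n$ for infinitely many $n$. Gargava, Gr\"obner and Simkin \cite{GGS} extended this gain to all large $n$.

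To our knowledge, every existing proof of \eqref{klartag} runs Klartag's process, a matrix Brownian motion that sticks to the constraints it meets. In both \cite{Kl} and \cite{Au}, the process is built from a sequence of stopping times. It is analysed using It\^o's formula, L\'evy's characterization, the Dambis--Dubins--Schwarz theorem, the reflection principle and a tail bound for the norm of a Gaussian matrix. Siegel's theorem and an asymptotic estimate of a radial integral then finish the proof.

\paragraph{What is new.}
We give a different proof of \eqref{klartag}, which keeps only Siegel's theorem from this list.

\begin{theorem}\label{main}
For every $n\ge3$ there is a lattice of covolume one in $\R^n$ with no nonzero point in the origin-centred ball of volume $n(n+1)(1-2/n)^n$. Consequently
\[
\delta_n\ \ge\ n(n+1)\Bigl(1-\frac2n\Bigr)^n\,2^{-n}.
\]
\end{theorem}

For $n\ge3$ the factor $(1-2/n)^n$ increases from $1/27$ to $e^{-2}$, and $\Z^2$ shows that $\delta_2\ge\pi/4$. So \eqref{klartag} holds for all $n\ge2$ with $c=1/27$. The contribution is the proof: we do not improve the asymptotic bounds of \cite{Re,GGS}.

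Theorem~\ref{main} follows in a few lines from the next inequality, which appears to be new. Throughout,
\[
n\ge3,\qquad N=\frac{n(n+1)}2 .
\]

\begin{theorem}\label{short}
Let $L\subset\R^n$ be a Haar-random lattice of covolume one, and let $\pm v_1,\pm v_2,\dots$ be its nonzero vectors in order of nondecreasing length. Then
\[
\frac{n(n-1)}{2\gamma_n}\ \le\ \E\sum_{i=1}^N\frac1{|v_i|^2}.
\]
\end{theorem}

Rogers's proof of the linear bound compares $\gamma_n$ with $n$ short vectors of a random lattice, and then applies Siegel's theorem to a truncated radial function (see \cite[\S2]{Au}). Theorem~\ref{short} lets us do the same with $N$ vectors. The idea that the factor $n^2$ should come from an ellipsoid touching $N$ pairs of lattice points is Klartag's. Such ellipsoids are the perfect forms of Voronoi \cite{Vo}. Klartag's process finds one by a random walk, whereas we integrate over the cones that Voronoi attached to them. (Volumes of these cones were used by van Woerden \cite{vW} to count perfect forms.) The new step is Lemma~\ref{key}. Lemmas~\ref{voronoi} and~\ref{unfold} are classical, and we include their proofs.

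\section{Theorem \ref{short} implies Theorem \ref{main}}

Let $G=SL_n(\R)$ and $\Gamma=SL_n(\Z)$. The group $G$ is unimodular, and a Borel fundamental domain for $G/\Gamma$ has finite Haar measure, which we normalize to be $1$. We write $\E$ for integration over $g$ in this domain. The Haar-random lattice is $L=g\Z^n$. Siegel's mean value theorem \cite{Si} states that
\begin{equation}\label{siegel}
\E\sum_{0\ne v\in L}f(v)=\int_{\R^n}f(y)\,dy
\qquad\text{for every Borel }f:\R^n\to[0,\infty].
\end{equation}

Choose $r>0$ with $\kappa_nr^n=2N$, and put $f(y)=\max\{|y|^{-2}-r^{-2},\,0\}$. In polar coordinates,
\[
\int_{\R^n}f=\frac n{n-2}\,\kappa_nr^{n-2}-\kappa_nr^{n-2}=\frac{4N}{(n-2)r^2}.
\]
Since $|v_i|^{-2}\le r^{-2}+f(v_i)$ and $f$ is even, \eqref{siegel} gives
\[
\E\sum_{i=1}^N\frac1{|v_i|^2}\ \le\ \frac N{r^2}+\frac12\int_{\R^n}f\ =\ \frac n{n-2}\cdot\frac N{r^2}.
\]
By Theorem~\ref{short},
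\[
\gamma_n\ \ge\ \frac{n-1}{n+1}\cdot\frac{n-2}n\,r^2\ >\ \Bigl(1-\frac2n\Bigr)^2r^2 .
\]
Hence some lattice of covolume one has no nonzero point in the ball of radius $(1-2/n)r$. This ball has volume $2N(1-2/n)^n$, which proves Theorem~\ref{main}. \qed

\section{Proof of Theorem \ref{short}}

Let $\Sym$ be the $N$-dimensional space of real symmetric $n\times n$ matrices, with Lebesgue measure $dY$. Let $\cP\subset\Sym$ be the cone of positive definite matrices. We write $A[x]=x^TAx=\tr(Axx^T)$. All integrands below are nonnegative, so sums and integrals may be exchanged freely.

\subsection{Perfect cones}

Put
\[
\cR=\{A\in\Sym:\ A[x]\ge1\text{ for all }0\ne x\in\Z^n\}.
\]
Any $A\in\cR$ is nonnegative on $\mathbb Q^n$, hence positive semidefinite. For $\varepsilon>0$ the lattice $(A+\varepsilon I)^{1/2}\Z^n$ has no nonzero vector shorter than $1$, so $\det(A+\varepsilon I)^{1/n}\ge1/\gamma_n$. Letting $\varepsilon\to0$ shows that $(\det A)^{1/n}\ge1/\gamma_n$, and in particular $A\in\cP$. The arithmetic--geometric mean inequality for the eigenvalues of $Y^{1/2}AY^{1/2}$ now gives
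\begin{equation}\label{amgm}
\tr(AY)\ \ge\ \frac n{\gamma_n}(\det Y)^{1/n}\qquad(A\in\cR,\ Y\in\cP).
\end{equation}

For $A\in\cR$, define a finite set and a closed convex cone by
\[
M_A=\{x\in\Z^n:A[x]=1\},\qquad
C_A=\Bigl\{\sum_{x\in M_A}w_x\,xx^T:\ w_x\ge0\Bigr\}.
\]
Call $A$ \emph{perfect} if $C_A$ spans $\Sym$. A perfect $A$ is determined by $M_A$, so there are countably many.

\begin{lemma}[Voronoi \cite{Vo}; see also \cite{Sc}]\label{voronoi}
Almost every $Y\in\cP$ lies in $C_A$ for exactly one perfect $A$.
\end{lemma}

\begin{proof}
Only countably many proper subspaces of $\Sym$ are spanned by matrices $xx^T$ with $x\in\Z^n$. Fix $Y\in\cP$ outside all of them.

Suppose that $A\in\cR$ and $Y=\sum_{x\in M_A}w_xxx^T\in C_A$. By the choice of $Y$, the $xx^T$ with $w_x>0$ span $\Sym$. So $A$ is perfect, and every $A'\in\cR$ other than $A$ satisfies
\[
\tr(A'Y)-\tr(AY)=\sum_{x\in M_A}w_x\,(A'[x]-1)>0 .
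\]
Thus there is at most one such $A$.

For existence, let $A$ minimize $\tr(AY)$ over $\cR$. A minimizer exists because $\cR$ is closed and nonempty, and $\tr(AY)\ge\lambda_{\min}(Y)\|A\|_{\rm op}$ on $\cR$. If $Y\notin C_A$, separation gives $B\in\Sym$ with $\tr(BY)<0$ and $B[x]\ge0$ for all $x\in M_A$. Since $A\in\cP$, there is $\alpha>1$ such that $A[x]\ge\alpha$ for all nonzero $x\in\Z^n\setminus M_A$. For small $\varepsilon>0$ we have $A+\varepsilon B\ge A/\alpha$ as quadratic forms. Hence $A+\varepsilon B\in\cR$, contradicting minimality.
\end{proof}

\subsection{An inequality on each cone}

For $Y\in\cP$ let $Y^*=(\det Y)\,Y^{-1}$ be the adjugate matrix. For $Q\in\cP$ let
\[
S(Q)=\max\sum_{i=1}^N\frac1{Q[x_i]},
\]
where the maximum is over nonzero $x_1,\dots,x_N\in\Z^n$ that are distinct up to sign. The sum in Theorem~\ref{short} is $S(g^Tg)$. In integrals over $C_A$ we ignore the null set of singular matrices.

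\begin{lemma}\label{key}
For every perfect $A$,
\begin{equation}\label{cone}
\frac n{\gamma_n}\int_{C_A}(\det Y)^{1/n}\,e^{-\det Y}\,dY\ \le\ \int_{C_A}S(Y^*)\,e^{-\det Y}\,dY .
\end{equation}
\end{lemma}

\begin{proof}
The cone $C_A$ consists of positive semidefinite matrices, so it contains no line. It can therefore be triangulated using its given generators. (Pick one generator, triangulate the facets not containing it by induction on the dimension, and join each piece to that generator.) So it suffices to prove \eqref{cone} with $C_A$ replaced by a cone
\[
\sigma=\Bigl\{Y=\sum_{i=1}^Nw_i\,x_ix_i^T:\ w_1,\dots,w_N>0\Bigr\},
\]
where $x_1,\dots,x_N\in M_A$ and the $x_ix_i^T$ form a basis of $\Sym$. The $x_i$ are then distinct up to sign, and they span $\R^n$, so $\sigma\subset\cP$. On $\sigma$, the measure $dY$ is a constant multiple of $dw_1\cdots dw_N$.

Fix $i$, and fix all the coordinates other than $w_i$. The rank-one identity
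\[
\det(Y+\tau xx^T)=\det Y+\tau\,Y^*[x]
\]
shows that $\det Y=a+bw_i$, where $a$ and $b$ do not depend on $w_i$, and the slope is $b=Y^*[x_i]>0$. Now
\[
\int_0^\infty w_i\,e^{-a-bw_i}\,dw_i=\int_0^\infty\frac1b\,e^{-a-bw_i}\,dw_i .
\]
Integrating over the other coordinates and summing over $i$, we obtain
\[
\int_\sigma\Bigl(\sum_{i=1}^Nw_i\Bigr)e^{-\det Y}\,dY
=\int_\sigma\Bigl(\sum_{i=1}^N\frac1{Y^*[x_i]}\Bigr)e^{-\det Y}\,dY .
\]
The sum on the right is at most $S(Y^*)$. Since $A[x_i]=1$, the sum on the left equals $\tr(AY)$, which is at least $(n/\gamma_n)(\det Y)^{1/n}$ by \eqref{amgm}.
\end{proof}

\subsection{Summing over the cones}

Neither integrand in \eqref{cone} depends on $A$, and the cones tile $\cP$. It remains to add up these inequalities modulo $\Gamma$.

The group $\Gamma$ acts on perfect forms by $A\mapsto u^TAu$. Let $\cA$ contain one form from each orbit, and let $m_A$ be the order of the stabilizer of $A$. It is finite, since the stabilizer is a discrete subgroup of the compact orthogonal group of $A$. For $t>0$ and $g\in G$ put
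\[
Y_{t,g}=t^{1/n}(g^Tg)^{-1}.
\]

\begin{lemma}\label{unfold}
There is a constant $c_n\in(0,\infty)$ with the following property. If $F:\cP\to[0,\infty)$ is Borel and $F(uYu^T)=F(Y)$ for all $u\in\Gamma$ and $Y\in\cP$, then
\[
\sum_{A\in\cA}\frac1{m_A}\int_{C_A}F(Y)\,dY=c_n\int_0^\infty\E\bigl[F(Y_{t,g})\bigr]\,t^{(n-1)/2}\,dt .
\]
\end{lemma}

\begin{proof}
The left side is $\int_\cP\rho F\,dY$, where $\rho=\sum_{A\in\cA}\mathbf 1_{C_A}/m_A$. We have $uYu^T\in C_A$ if and only if $Y\in C_{u^TAu}$. As $u$ runs over $\Gamma$, the form $u^TAu$ takes each value in the orbit of $A$ exactly $m_A$ times. So Lemma~\ref{voronoi} gives
\begin{equation}\label{unity}
\sum_{u\in\Gamma}\rho(uYu^T)=1\qquad\text{for almost every }Y\in\cP .
\end{equation}

The group $GL_n^+(\R)$ acts transitively on $\cP$ by $Y\mapsto hYh^T$, with compact stabilizers. This map has Jacobian $(\det h)^{n+1}$, as one checks on diagonal and orthogonal matrices $h$. So the measure $(\det Y)^{-(n+1)/2}dY$ is invariant. By uniqueness of invariant measures, it is a constant multiple of the image of Haar measure under $h\mapsto hh^T$. Write $h=t^{1/(2n)}g^{-1}$ with $t>0$ and $g\in G$. Then Haar measure is $t^{-1}dt\,dg$, and $hh^T=Y_{t,g}$ has determinant $t$. Therefore
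\[
\int_\cP\rho F\,dY=c_n\int_0^\infty\Bigl(\int_G(\rho F)(Y_{t,g})\,dg\Bigr)t^{(n-1)/2}\,dt .
\]
The inner integral is $\E\sum_{u\in\Gamma}(\rho F)(Y_{t,gu^{-1}})$, and $Y_{t,gu^{-1}}=uY_{t,g}u^T$. By \eqref{unity} and the invariance of $F$, it equals $\E[F(Y_{t,g})]$ for almost every $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{short}]
Both integrands in \eqref{cone} are $\Gamma$-invariant, because $\det(uYu^T)=\det Y$ and $(uYu^T)^*[x]=Y^*[u^{-1}x]$. Moreover $Y_{t,g}^*=t^{1-1/n}g^Tg$, so
\[
S(Y_{t,g}^*)=t^{1/n-1}S(g^Tg).
\]
Divide \eqref{cone} by $m_A$, sum over $A\in\cA$, and apply Lemma~\ref{unfold} to both sides. With $s=\frac{n-1}2+\frac1n$, the result is
\[
\frac n{\gamma_n}\int_0^\infty t^{s}e^{-t}\,dt\ \le\ \E\bigl[S(g^Tg)\bigr]\int_0^\infty t^{s-1}e^{-t}\,dt .
\]
Both integrals are finite and positive, and the first is $s$ times the second. Hence
\[
\E\sum_{i=1}^N\frac1{|v_i|^2}=\E\bigl[S(g^Tg)\bigr]\ \ge\ \frac{ns}{\gamma_n}\ \ge\ \frac{n(n-1)}{2\gamma_n}.\qedhere
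\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGZ} E.~B. Abuya, N. Gargava and Y. Zhao, \emph{Stochastically evolving ellipsoids with symmetries}, arXiv:2606.05105 (2026).

\bibitem{Au} G. Aubrun, \emph{Sphere packings in higher dimension (after Boaz Klartag)}, S\'eminaire Bourbaki, Exp.~1253 (June 2026); arXiv:2606.13313.

\bibitem{GGS} N. Gargava, M. Gr\"obner and M. Simkin, \emph{A cyclotomic gluing construction for lattice sphere packings}, arXiv:2610.12619 (2026).

\bibitem{Hl} E. Hlawka, \emph{Zur Geometrie der Zahlen}, Math. Z. 49 (1943), 285--312.

\bibitem{Kl} B. Klartag, \emph{Lattice packing of spheres in high dimensions using a stochastically evolving ellipsoid}, Invent. Math. (2026), doi:10.1007/s00222-026-01412-w; arXiv:2504.05042.

\bibitem{Re} I. Rezvyakova, \emph{On the constant in Klartag's theorem for lattice packings in high dimensions}, arXiv:2608.22590 (2026).

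\bibitem{Ro} C.~A. Rogers, \emph{Existence theorems in the geometry of numbers}, Ann. of Math. (2) 48 (1947), 994--1002.

\bibitem{Sc} A. Sch\"urmann, \emph{Enumerating perfect forms}, arXiv:0901.1587 (2009).

\bibitem{Si} C.~L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. (2) 46 (1945), 340--347.

\bibitem{Ve} A. Venkatesh, \emph{A note on sphere packings in high dimension}, Int. Math. Res. Not. (2013), no.~7, 1628--1642.

\bibitem{Vo} G. Voronoi, \emph{Nouvelles applications des param\`etres continus \`a la th\'eorie des formes quadratiques. Premier m\'emoire}, J. Reine Angew. Math. 133 (1908), 97--178.

\bibitem{vW} W.~P.~J. van Woerden, \emph{An upper bound on the number of perfect quadratic forms}, arXiv:1901.04807 (2019).

\end{thebibliography}

\end{document}
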